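\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}^3}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Ds}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\aleq}{\lesssim}

\title{On the nonlinear drag of a large number of small rigid bodies
in a viscous incompressible fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

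\begin{abstract}
We study $N$ rigid balls of radius $\ep$ moving freely in a three--dimensional
Navier--Stokes fluid. The viscosity is proportional to $\ep$, so the Reynolds
number of the flow around a ball does not vanish as $\ep\to0$. If this number
stays below a fixed threshold, the fluid and the bodies interact in the limit
through the \emph{nonlinear} drag of the steady exterior Navier--Stokes flow.
A cloud of $N\approx\ep^{-2}$ heavy balls gives rise to the Euler system with
nonlinear friction. A denser, still dilute, cloud gives rise to a nonlinear
filtration law, whose first two terms form the quadratic law of Darcy and
Forchheimer. Finitely many balls with density of order $\ep^{-1}$ obey Newton's
law with the same drag. The results hold for all weak solutions satisfying the
energy inequality, with explicit rates.
\end{abstract}

\section{Introduction}

Two questions drive the theory of small rigid bodies in a viscous fluid: what
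the bodies do to the flow, and how they move. Feireisl, Roy and Zarnescu
\cite{FRZ} proved that about $|\log\ep|$ bodies of size $\ep$ and bounded
density leave no trace in the limit. Together with Bravin \cite{BFRZ2}, they
raised this number, for balls, to a negative power of $\ep$ and showed that the
balls follow the flow. The trajectory of a single light or heavy body was
identified by Bravin and Ne\v casov\'a \cite{BN1,BN2}. A cloud of $\ep^{-1}$
very heavy balls, almost at rest, produces Brinkman's friction \cite{BFRZ1}, as
do fixed obstacles, see Allaire \cite{All} and Desvillettes, Golse and Ricci
\cite{DGR}. For inertial balls in a Stokes flow, H\"ofer, Mecherbet and Schubert
\cite{HMS} derived the monokinetic Vlasov--Stokes system.

In all these works the \emph{particle Reynolds number}
\[
{\rm Re}=\frac{\mbox{radius}\times\mbox{relative velocity}}{\mbox{viscosity}}
\]
is negligible, and the friction, if any, is given by the linear law of Stokes.
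The same is true for the Euler--Brinkman and Darcy limits obtained by H\"ofer
\cite{Hof} for fixed obstacles and vanishing viscosity. Models of sprays and of
fast filtration, on the other hand, are used when ${\rm Re}$ is not negligible.
They contain a nonlinear drag, such as Forchheimer's term $|U|U$.

Little seems to be proved in that regime. Maru\v si\'c-Paloka and Mikeli\'c
\cite{MPM} derived a nonlinear filtration law for \emph{stationary} flow in a
periodic medium with fixed solid fraction. In such media, under natural
symmetry assumptions, the first inertial correction is cubic rather than
quadratic, see Mei and Auriault \cite{MA}. For dilute arrays, a quadratic
correction is predicted by the asymptotic calculations of Kaneda \cite{Kan} and
of Cheng and Papanicolaou \cite{CP}.

The aim of this paper is to perform the limit $\ep\to0$ in the evolutionary
fluid--structure interaction problem while ${\rm Re}$ remains \emph{fixed}. Let
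$\F(\xi)$ be the force exerted on the unit ball by the steady Navier--Stokes
flow with velocity $\xi$ at infinity. For viscosity $\ep$ we obtain the
following limits.
\begin{itemize}
\item If $N\ep^2\to\kappa_0\in(0,\infty)$, a cloud of heavy balls with number
density $n$ and velocity $v$ leads to
\[
\partial_tU+U\cdot\nabla U+\nabla P+\kappa_0\,n\,\F(U-v)=f,\qquad\Div U=0.
\]
\item If $N\ep^2\to\infty$, with volume fraction at most of order
$(\log N)^{-3/2}$, the limit is
\[
n\,\F(U-v)+\nabla P=f_0,\qquad \Div U=0,\qquad
\F(\xi)=6\pi\xi+\tfrac{9\pi}{4}|\xi|\xi+O(|\xi|^{7/3}).
\]
\item If $N$ is fixed and the masses are of order $\ep^2$, each ball obeys
\[
\mu_0X''=\F\big(U(t,X)-X'\big)+\mu_0g,
\]
where $U$ solves the Euler system.
\end{itemize}
To our knowledge, none of these limits has been justified before; the first two
appear to be new even for fixed obstacles. There are two main restrictions.
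The number ${\rm Re}$ must lie below an absolute threshold, which we do not
compute. Moreover, the balls in the cloud are so heavy that the drag does not
alter their motion at leading order.

We work with weak solutions as in \cite{FRZ}. The general plan, a relative
energy inequality with truncated correctors, is that of \cite{All,Hof}; see also
\cite{BN2,BFRZ2} for moving bodies. The obstacle at positive ${\rm Re}$ is the
\emph{wake}. The steady disturbance is not square integrable, and a small change
in the direction of the oncoming stream displaces the whole wake. If the
corrector is computed from the limit velocity, the estimate of the convective
term therefore contains a factor that diverges with the truncation radius. The
new ingredient is a corrector with two parameters. Its boundary value is given
by the limit velocity, while its wake is directed by the \emph{weak solution
itself}. The second parameter solves a differential inclusion, and its time
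derivative is controlled through the momentum equation.

Section \ref{m} contains the formulation of the problem and the results. The
steady exterior flow is studied in Section \ref{s}, and the corrector is built
in Section \ref{c}. Section \ref{r} is devoted to the relative energy
inequality. The theorems are proved in Section \ref{p}.

\section{Problem formulation, main results}\label{m}

The fluid and the balls $B_j(t)=B(h_j(t),\ep)$, $j=1,\dots,N$, fill the torus
$\TT=\R^3/\mathbb{Z}^3$. The fluid has density $1$ and viscous stress
\[
\mathbb{S}=2\ep\,\Ds u,\qquad \Ds u=\tfrac12(\nabla u+\nabla^tu).
\]
Any viscosity proportional to $\ep$ is reduced to this case by rescaling time.
With this normalization, ${\rm Re}$ equals the modulus of the relative velocity.
The balls have density $\rho_S>1$ and excess mass
$\mu=\frac{4\pi}3(\rho_S-1)\ep^3$. The system is driven by the force
$f+(\rho-1)g$, where $f=f(t,x)$ is bounded and $g\in\R^3$ is the gravity.

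We write $a\aleq b$ if $a\le Cb$ with $C$ independent of $\ep$, and $\|\cdot\|$
for the $L^2$ norm on the whole underlying space.

\subsection{Weak formulation}\label{ws}

The initial velocity $u_0\in L^2$ is solenoidal and rigid on the disjoint balls
$B(x_j,\ep)$. A \emph{weak solution} $[\rho,u,(h_j)]$ has the following
properties. For the existence theory we refer to \cite{F3} and
\cite[Section 2.2]{BFRZ2}.

\subsubsection{Regularity and compatibility}

The centres $h_j$ are Lipschitz, $h_j(0)=x_j$, and we set $V_j=h_j'$. The field
$u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ is solenoidal, and
\[
\rho=1+(\rho_S-1)\sum_j1_{B_j(t)},\qquad
u=V_j+\omega_j\times(x-h_j)\ \mbox{ on }B_j(t).
\]
In particular, $\partial_t\rho+\Div(\rho u)=0$.

\subsubsection{Momentum balance}

For a.a. $t\in(0,T)$,
\begin{equation}\label{mom}
\Big[\int\rho u\cdot\varphi\Big]_0^t=\int_0^t\!\!\int
\rho u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)-\ep\nabla u:\nabla\varphi
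+\big(f+(\rho-1)g\big)\cdot\varphi
\end{equation}
for all solenoidal $\varphi\in C^1$ with $\Ds\varphi=0$ near the balls. Here we
used $2\int\Ds u:\Ds\varphi=\int\nabla u:\nabla\varphi$.

On a time interval where the balls keep a positive distance, \eqref{mom} extends
to all solenoidal $\varphi\in W^{1,1}_tL^2_x\cap L^4_tH^1_x$ that are rigid on the
balls. Indeed, the Piola transform by the flow of a solenoidal field, smooth in
$x$ and equal to $V_j$ near $B_j$, fixes the balls. One can then approximate in
the fixed domain, transform back, and mollify in time. The convective term
passes to the limit since $u\otimes u\in L^{4/3}_tL^2_x$.

\subsubsection{Energy inequality}

For a.a. $t\in(0,T)$,
\begin{equation}\label{en}
\Big[\frac12\int\rho|u|^2\Big]_0^t+\ep\int_0^t\|\nabla u\|^2\le
\int_0^t\!\!\int\big(f+(\rho-1)g\big)\cdot u .
\end{equation}

\subsection{The drag}

Let $B\subset\R^3$ be the unit ball. For small $\xi\in\R^3$, the problem
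\begin{equation}\label{ext}
-\Delta z+(\xi+z)\cdot\nabla z+\nabla q=0,\quad\Div z=0\ \mbox{ outside }B,\qquad
z|_{\partial B}=-\xi,\quad z(\infty)=0
\end{equation}
has a unique small solution, see Finn \cite{Finn}, Galdi \cite[Chapter X]{Gal}
and Section \ref{s} below. We put
\[
\F(\xi)=\int_{\partial B}(2\Ds z-q\,\mathbb{I})\,y\ {\rm d}S_y.
\]

\begin{Proposition}\label{Pdrag}
For small $\xi$, the vector $\F(\xi)$ is parallel to $\xi$, and
\begin{align}
|\nabla^m(\F(\xi)-6\pi\xi)|&\le C_m|\xi|^{3/2-m},\quad m=0,1,2,\dots,\label{d1}\\
\F(\xi)&=6\pi\xi+\tfrac{9\pi}4|\xi|\xi+O(|\xi|^{7/3}).\label{d2}
\end{align}
\end{Proposition}

The second term in \eqref{d2} is Oseen's classical correction, cf.\ \cite{FHW}.
We include a proof for completeness.

\subsection{Main results}

For a cloud of $N=N(\ep)$ balls, set
\[
\delta=N^{-1/3},\qquad \vt=\ep/\delta,\qquad\kappa=N\ep^2=\vt^2/\delta .
\]
Thus $\vt^3$ is proportional to the volume fraction. Let $n_0>0$ be a smooth
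probability density. We assume that there is a measurable partition
$(Q_j)_{j=1}^N$ of $\TT$ with
\begin{equation}\label{H1}
\int_{Q_j}n_0=\frac1N,\qquad Q_j\subset B(x_j,C\delta),\qquad
|x_i-x_j|\ge\delta/C\quad(i\ne j).
\end{equation}
Let $v_0$ be a smooth field such that $X(t,x)=x+tv_0(x)+\frac12t^2g$ is a
diffeomorphism of $\TT$ for each $t\in[0,T]$. We denote by $n(t,\cdot)$ the image
of $n_0$ under $X(t,\cdot)$, and define $v$ by $v(t,X)=\partial_tX$.

There is an absolute constant $\lambda_0>0$ for which the following two theorems
hold.

\begin{Theorem}[{\bf Collective effect}]\label{T1}
Assume \eqref{H1} and
\begin{gather}
\kappa\gtrsim1,\qquad\vt^2\log N\aleq1,\qquad\rho_S\,\ep\,\delta^5\to\infty
\ \mbox{ as }\ep\to0,\label{H2}\\
\|u_0\|\aleq1,\qquad u_0=v_0(x_j)\ \mbox{ on }B(x_j,\ep).\nonumber
\end{gather}
Let $U\in W^{1,\infty}((0,T)\times\TT)$ be a solenoidal field, independent of
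$\ep$, with $|U-v|\le\lambda_0$. Let $[\rho,u,(h_j)]$ be any weak solution, and
let $\ep$ be small enough.
\begin{itemize}
\item[{\rm(i)}] Suppose $\kappa\to\kappa_0<\infty$, $f$ is independent of $\ep$, and
\begin{equation}\label{EF}
\partial_tU+U\cdot\nabla U+\nabla P+\kappa_0\,n\,\F(U-v)=f .
\end{equation}
Then
\[
\operatorname*{ess\,sup}_{t\in(0,T)}\|(u-U)(t)\|^2\aleq
\|u_0-U(0)\|^2+|\kappa-\kappa_0|^2+\vt^{1/10}.
\]
\item[{\rm(ii)}] Suppose $\kappa\to\infty$, $f=\kappa f_0$ with $f_0$ bounded and
independent of $\ep$, and
\begin{equation}\label{DF}
n\,\F(U-v)+\nabla P=f_0 .
\end{equation}
Then
\[
\int_0^T\|u-U\|^2\aleq\kappa^{-1}+\vt^{1/10}.
\]
\end{itemize}
In both cases $h_j(t)=X(t,x_j)+o(\delta)$ uniformly in $j$ and $t$, and there are
no collisions.
\end{Theorem}

\begin{Theorem}[{\bf Law of motion}]\label{T2}
Let $N$ be fixed and $\mu=\mu_0\ep^2$, $\mu_0>0$. Let $U$ be a smooth solution on
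$[0,T]$ of the incompressible Euler system with smooth force $f$. Let $X_j$ solve
\begin{equation}\label{Newton}
\mu_0X_j''=\F\big(U(t,X_j)-X_j'\big)+\mu_0g,\qquad X_j(0)=x_j,
\end{equation}
and suppose that $|U(t,X_j)-X_j'|\le\lambda_0$ and $X_i(t)\ne X_j(t)$ for $i\neq j$,
$t\in[0,T]$. Assume
\[
V_j(0)=X_j'(0),\qquad|\omega_j(0)|\aleq1,\qquad\|u_0-U(0)\|^2\aleq\ep^3 .
\]
Then, for small $\ep$, any weak solution satisfies
\[
\|h_j-X_j\|_{W^{1,\infty}(0,T)}\aleq\ep^{1/20},\qquad
\|u-U\|_{L^\infty(0,T;L^2)}\aleq\ep .
\]
\end{Theorem}

\begin{Remark}
Let $\lambda=\sup|U-v|$. The map $\xi\mapsto6\pi\xi+\frac{9\pi}4|\xi|\xi$ is strongly
monotone. By \eqref{d2}, the solution of \eqref{DF} therefore differs by
$O(\lambda^{7/3})$ in $L^2$ from that of the Darcy--Forchheimer system
\[
6\pi n\Big(1+\frac38|U-v|\Big)(U-v)+\nabla P=f_0,\qquad\Div U=0 .
\]
Hypothesis \eqref{H2} covers all the scalings $\ep=\delta^\alpha$, $1<\alpha\le\frac32$.
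\end{Remark}

\begin{Remark}
Theorem \ref{T1} holds also for fixed obstacles, with $v=0$. The proof is the
same, the quantities $w_j$ below being zero.
\end{Remark}

\begin{Remark}
By \eqref{d1}, $\F$ is of class $C^{1,1/2}$. The usual iterations in $C^{1,\alpha}$,
$0<\alpha<\frac12$, thus provide solutions of \eqref{EF} locally in time, and of
\eqref{DF} for small smooth data. Initial data with prescribed velocities of the
balls and $\|u_0-U(0)\|^2\aleq N\ep^3$ are obtained by modifying $U(0)$ in the
balls $B(x_j,2\ep)$.
\end{Remark}

\section{Steady flow past a ball}\label{s}

We separate the two roles played by $\xi$ in \eqref{ext}. For small $b,\xi\in\R^3$
we look for $z\in\dot H^1(\R^3)$ and $F\in H^{-1}(\R^3)$ with
\begin{equation}\label{two}
-\Delta z+(b+z)\cdot\nabla z+\nabla q=F,\quad\Div z=0\ \mbox{ in }\R^3,\qquad
z=-\xi\ \mbox{ in }B,\quad\operatorname{supp}F\subset\overline B .
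\end{equation}
For $b=\xi$ this is \eqref{ext}, and $\F(\xi)=-\langle F,1\rangle$. In this section
and the next one, all constants are absolute unless stated otherwise.

\subsection{Function spaces}

Let $m_b(k)=|k|^2+ib\cdot k$, and let $S_b$ be the Fourier multiplier
$m_b^{-1}(\mathbb{I}-k\otimes k/|k|^2)$. We use a variant of the pseudomeasure
norms of \cite{CK},
\[
\|z\|_{\mathcal X}=\|\nabla z\|+\sup_k\frac{|k|^2|\hat z(k)|}{1+|k|},\qquad
\|G\|_{\mathcal Y}=\|G\|_{\dot H^{-1}}+\sup_k\frac{|\hat G(k)|}{1+|k|}.
\]
The Hausdorff--Young, H\"older and Sobolev inequalities in Lorentz spaces give
\begin{equation}\label{lor}
\|z\|_{L^{3,\infty}}\aleq\|z\|_{\mathcal X},\qquad
\|z\otimes z'\|\aleq\|z\|_{L^{3,\infty}}\|\nabla z'\| .
\end{equation}
For $|b|,|b'|\le1$ we have $|m_b|\ge|k|^2$ and
$|m_b^{-1}-m_{b'}^{-1}|\le\min\{2|k|^{-2},|b-b'||k|^{-3}\}$. Hence
\begin{equation}\label{Sb}
\|S_bG\|_{\mathcal X}\aleq\|G\|_{\mathcal Y},\quad
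\|\nabla S_bG\|\aleq\|G\|_{\dot H^{-1}},\quad
\|\nabla(S_b-S_{b'})G\|\aleq|b-b'|^{\frac12}\|G\|_{\mathcal Y}.
\end{equation}
In the convolution $\hat z*\hat z'(k)$, the region where one of the arguments has
modulus at most $1$ contributes $O(|k|^{-1})$. The rest contributes $O(1)$ by the
Cauchy--Schwarz inequality. Together with \eqref{lor}, this yields
\begin{equation}\label{bil}
\|\Div(z\otimes z')\|_{\mathcal Y}\aleq\|z\|_{\mathcal X}\|z'\|_{\mathcal X}.
\end{equation}
Also, $\|F\|_{\mathcal Y}\aleq\|F\|_{H^{-1}}$ if $F$ is supported in $\overline B$.

Given a solenoidal $\phi\in H^1(B)$, extend it by the exterior Stokes flow of
finite energy, extend the exterior pressure $q\in L^2$ by zero, and set
$\mathcal R\phi=-\Delta\phi+\nabla q$. The map $\mathcal R$ is linear and bounded into
$H^{-1}$, $\mathcal R\phi$ is supported in $\overline B$, and $S_0\mathcal R\phi=\phi$
in $B$. Let $\sigma$ be the normalized surface measure on $\partial B$. Stokes'
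formula and the symmetry of $S_0$ give
\begin{equation}\label{fax}
\mathcal R\xi=6\pi\xi\sigma\quad(\xi\in\R^3),\qquad
\langle\mathcal R\phi,1\rangle=6\pi\fint_{\partial B}\phi .
\end{equation}

\subsection{Construction of the flow}

\begin{Lemma}\label{L1}
Let $s>0$ be small and $|b|,|\xi|\le5s$. Problem \eqref{two} has a solution
$z=z_{b,\xi}$, $F=F_{b,\xi}$ such that $z=S_bG$, $G=F-\Div(z\otimes z)$, and
\begin{align}
\|z\|_{\mathcal X}+\|F\|_{H^{-1}}+\|G\|_{\mathcal Y}&\aleq|\xi|,\label{s1}\\
\|\nabla(z_{b,\xi}-z_{b',\xi'})\|+\|F_{b,\xi}-F_{b',\xi'}\|_{H^{-1}}
&\aleq|b-b'|^{\frac12}+|\xi-\xi'|,\label{s2}\\
\big|\langle F_{b,\xi},a+\omega\times y\rangle+\F(\xi)\cdot a\big|
&\aleq s^{\frac12}|b-\xi|\,(|a|+|\omega|),\quad a,\omega\in\R^3.\label{s3}
\end{align}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{L1} and Proposition \ref{Pdrag}]
It is enough to solve
\begin{equation}\label{fix}
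F=\mathcal R\big[-\xi-(S_b-S_0)F+S_b\Div(z\otimes z)\big],\qquad
z=S_b\big(F-\Div(z\otimes z)\big).
\end{equation}
Insert the first right--hand side for $F$ in the second one. By \eqref{Sb} and
\eqref{bil}, we obtain a contraction with constant $O(s^{1/2})$ on a ball of radius
$Cs$ for the norm $\|F\|_{H^{-1}}+\|z\|_{\mathcal X}$. This gives a solution, unique
in that ball, the bound \eqref{s1}, and
\begin{equation}\label{s4}
\|F_{b,\xi}-F_{b,\xi'}+6\pi(\xi-\xi')\sigma\|_{H^{-1}}\aleq s^{\frac12}|\xi-\xi'|.
\end{equation}
Let $D$ be the left--hand side of \eqref{s2}. Subtracting two copies of
\eqref{fix} and using \eqref{lor}, \eqref{Sb}, we get
$D\aleq s^{1/2}D+|b-b'|^{1/2}+|\xi-\xi'|$. This proves \eqref{s2}.

Now let $b=\xi=\lambda e$, where $\lambda>0$ and $|e|=1$. The system \eqref{fix}
commutes with orthogonal maps. Therefore $\F(\xi)=(6\pi\lambda+\Phi(\lambda))e$ for a
scalar function $\Phi$, and $\langle F_{\xi,\xi},\omega\times y\rangle=0$. If
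$\zeta\in\mathbb C$ and $|\zeta-\lambda|<\lambda/2$, then
$|m_{\zeta e}-m_{\lambda e}|\le\frac12|m_{\lambda e}|$. The contraction argument thus
applies to complex--valued fields with $b=\xi=\zeta e$. It shows that $\Phi$ is
holomorphic and $O(\lambda^{3/2})$ in this disc. Cauchy's estimates give \eqref{d1}.
To get \eqref{s3}, use \eqref{s4} with $\xi'=b$, together with
$\F(b)-\F(\xi)=6\pi(b-\xi)+O(s^{1/2}|b-\xi|)$.

It remains to prove \eqref{d2}. By \eqref{fax} and \eqref{fix},
\[
\F(\xi)=6\pi\xi+6\pi\fint_{\partial B}(S_\xi-S_0)F
-6\pi\fint_{\partial B}S_\xi\Div(z\otimes z).
\]
Put $F_0=-6\pi\xi\sigma$ and $z_0=S_0F_0$. Then
$\|F-F_0\|_{H^{-1}}+\|\nabla(z-z_0)\|\aleq\lambda^{3/2}$. In the last integral, we may
replace $S_\xi$, $z$ by $S_0$, $z_0$ with error $O(\lambda^{5/2})$, and the integrand
becomes odd. In the other one, we may replace $F$ by $F_0$ with error
$O(\lambda^{5/2}|\log\lambda|)$, because
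$|m_\xi^{-1}-m_0^{-1}|\aleq\min\{|k|^{-2},\lambda|k|^{-3}\}$ and
$\hat\sigma=\sin|k|/|k|$. Finally, in polar coordinates,
\[
e\cdot\fint_{\partial B}(S_\xi-S_0)(e\sigma)
=-\frac1{4\pi^2}\int_{-1}^1\!\int_0^\infty
\frac{\lambda^2\eta^2(1-\eta^2)}{r^2+\lambda^2\eta^2}\,\frac{\sin^2r}{r^2}
\,{\rm d}r\,{\rm d}\eta=-\frac{\lambda}{16\pi}+O(\lambda^2).
\]
Since $36\pi^2/(16\pi)=9\pi/4$, we obtain \eqref{d2}.
\end{proof}

\section{Corrector}\label{c}

\subsection{Truncation of the wake}

Fix $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ on $\frac12B$. For $L\ge8$,
write $\chi_L=\chi(\cdot/L)$ and $\Omega_L=LB$. Let $z=z_{b,\xi}$, and let $A$ be its
vector potential, $\hat A=ik\times\hat z/|k|^2$. It is defined up to a constant,
which we fix by $\int_{\Omega_L}A=0$. Set
\[
z^L=z^L_{b,\xi}=\curl(\chi_LA).
\]
The linear map $z\mapsto z^L$ is bounded on $\dot H^1$ uniformly in $L$. This follows
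from Poincar\'e's inequality and $\|\nabla A\|_{L^6}\aleq\|\nabla z\|$.

\begin{Lemma}\label{L2}
We have $\|z^L\|_{L^{3,\infty}}+\|\nabla z^L\|+L^{-1/2}\|z^L\|\aleq|\xi|$, and
\begin{equation}\label{tr}
-\Delta z^L+(b+z^L)\cdot\nabla z^L+\nabla(\chi_Lq)=F+r,\qquad
\operatorname{supp}r\subset\Omega_L,\quad\|r\|_{\dot H^{-1}}\aleq L^{-1/5}.
\end{equation}
\end{Lemma}

\begin{proof}
For any function $\phi$ and any $\Lambda>0$,
\begin{equation}\label{split}
\|\phi\|_{L^2(\Omega_L)}\aleq\|\hat\phi\|_{L^2(|k|>\Lambda)}
+L^{3/2}\|\hat\phi\|_{L^1(|k|<\Lambda)} .
\end{equation}
By \eqref{s1}, $|\hat z|\aleq|\xi||m_b|^{-1}$ for $|k|\le1$, and
$\|\hat z\|_{L^2(|k|>1)}\aleq|\xi|$. Taking $\Lambda=1/L$ and using $|m_b|\ge|k|^2$, we get
\begin{equation}\label{t1}
\|z\|_{L^2(\Omega_L)}+\|\nabla A\|_{L^2(\Omega_L)}+\|A\|_{L^6(\Omega_L)}\aleq L^{1/2}|\xi| .
\end{equation}
As $z^L=\chi_Lz+\nabla\chi_L\times A$, the first assertion follows.

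To exploit the narrowness of the wake, we compute, for $0<\varrho\le1$,
\[
|b|\fint_{|k|=\varrho}|m_b|^{-2}=\frac{\arctan(|b|/\varrho)}{\varrho^3}\aleq\frac1{\varrho^3},\qquad
|b|\fint_{|k|=\varrho}|m_b|^{-1}=\frac{\operatorname{arsinh}(|b|/\varrho)}{\varrho}
\aleq\frac{\log(2/\varrho)}\varrho .
\]
Apply \eqref{split} to $z$ with $\Lambda=1/L$, and to $A$ with $\Lambda=L^{-3/4}$.
Subtracting the mean does not increase the $L^2$ norm, so
\begin{equation}\label{t2}
|b|\,\|z\|_{L^2(\Omega_L)}^2\aleq\log L,\qquad
|b|\,\|A\|_{L^2(\Omega_L)}\aleq L^{3/4}\log L .
\end{equation}

The pressure $q=\Delta^{-1}\Div G$ is bounded in $L^2$, and $z$ is bounded in $L^4$
by \eqref{lor}. Thus \eqref{t1} and \eqref{t2} give
\[
\frac1L\int_{\Omega_L}\big(|z||\nabla z|+|b||z|^2+|z|^3+|q||z|\big)\aleq L^{-1/2}.
\]
Testing \eqref{two} with $(\chi_{L'}-\chi_{L/2})z$ and letting $L'\to\infty$, we deduce
\[
\|z\|_{L^6(|y|>L/2)}\aleq\|\nabla z\|_{L^2(|y|>L/2)}\aleq L^{-1/4}.
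\]
By \eqref{t1}, the same $L^6$ bound holds for $z^L$. Interpolation with $L^{3,\infty}$
yields
\begin{equation}\label{t3}
\|z\|_{L^4(|y|>L/2)}^2+\|z^L\|_{L^4(|y|>L/2)}^2\aleq L^{-1/4}.
\end{equation}

Let $H=\curl(-\Delta)^{-1}G$. Then $(-\Delta+b\cdot\nabla)A=H$ and $\curl H=G-\nabla q$.
Hence the equation in \eqref{tr} holds with
\begin{align*}
r={}&\curl\big[(b\cdot\nabla\chi_L)A-2\nabla\chi_L\cdot\nabla A-(\Delta\chi_L)A\big]\\
&+\Div(z^L\otimes z^L-\chi_Lz\otimes z)+(z\otimes z)\nabla\chi_L\\
&+q\nabla\chi_L+\nabla\chi_L\times H .
\end{align*}
In $\dot H^{-1}$, the first line is $O(L^{-1/4}\log L)$ by \eqref{t1}, \eqref{t2}. The
second is $O(L^{-1/4})$ by \eqref{t3} and Hardy's inequality. In the third, we split
$q$ and $H$ at frequency $1/L$ and use $|\hat q|+|\hat H|\aleq|\hat G|/|k|$. The high
parts are $O(L^{1/2})$ in $\dot H^{-1}$, and multiplication by $\nabla\chi_L$ has norm
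$O(L^{-1})$ on this space. The low parts are $O(L^{-2})$ in $L^\infty$, so their
products with $\nabla\chi_L$ are $O(L^{-1/2})$ in $L^{6/5}\subset\dot H^{-1}$.
\end{proof}

\subsection{The adapted corrector}

Let $K=\{c\in\R^3:\ |c|\le4s\}$, and let $\Pi$ be the nearest point projection onto
$K$. Let $\theta$ be a smooth function with $0\le\theta\le1$, $\theta(c)=1$ for
$|c|\le2s$, and $\theta(c)=0$ for $|c|\ge3s$. For $c\in K$, $|\xi|\le s^2$ and
$L\ge s^{-2}$, define
\[
Z(c,\xi)=\theta(c)\,\tilde z_{c,\xi}+(1-\theta(c))\,Y_\xi,\qquad
Y_\xi=-\tfrac12\curl(\chi_2\,\xi\times y).
\]
Here $\tilde z$ is the convolution of $z^L_{b,\xi}$, in the parameters $(b,\xi)$, with
an even mollifier of radius $1/L$. The field $Z=Z(c,\xi)$ is solenoidal, is
supported in $\Omega_L$, and equals $-\xi$ in $B$. By Lemma \ref{L2},
\begin{equation}\label{Z}
\|Z\|_{L^{3,\infty}}+\|\nabla Z\|+L^{-1/2}\|Z\|\aleq s^2,\qquad
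\|\partial_{(c,\xi)}Z\|\aleq L^{3/2}.
\end{equation}

The next estimate is the core of the paper.

\begin{Proposition}\label{P1}
The constant $s$ can be fixed so that the following holds. Let $L'\ge L$, and let
$w\in H^1(\Omega_{L'})$ be solenoidal and rigid on $B$. Put $w_0=\fint_Bw$,
$\bar w=\fint_{\Omega_{L'}}w$, $d=\|\nabla w\|_{L^2(\Omega_{L'})}$, $b=\xi+\bar w-w_0$, and
\[
I=\int\nabla Z:\nabla w+\big((\xi+Z+w-w_0)\cdot\nabla Z\big)\cdot w\
-\ \F(\xi)\cdot(\bar w-w_0).
\]
Then, for every $p\in\R^3$ with $\Pi p=c$,
\begin{equation}\label{fine}
|I|\le\tfrac14d^2+C\big(L^{-2/5}+L|b-p|^2\big).
\end{equation}
If $|c|=4s$, we also have
\begin{equation}\label{rough}
|I|\le\tfrac14d^2+C .
\end{equation}
\end{Proposition}

\begin{proof}
Neither $I$ nor $b$ changes if a constant is added to $w$, so we assume $\bar w=0$.
Then $w$ has an extension to $\dot H^1(\R^3)$ of norm $O(d)$. In particular, its
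rigid velocity on $B$ is $O(d)$, and $|b-\xi|\aleq d$. Write $I=I_1(Z)+I_2$, where
\[
I_1(Z)=\int\nabla Z:\nabla w+\big((c+Z)\cdot\nabla Z\big)\cdot w\ +\ \F(\xi)\cdot w_0,\qquad
I_2=-\int\big((b-c+w)\cdot\nabla w\big)\cdot Z .
\]

Test \eqref{tr}, written for parameters $(b',\xi')$ within distance $1/L$ of $(c,\xi)$,
with $w$, and average over $(b',\xi')$. We make three replacements: $b'$ by $c$ in the
convective term, $F_{b',\xi'}$ by $F_{c,\xi}$, and $z^L_{b',\xi'}$ by $\tilde z_{c,\xi}$ in
the quadratic term. Each costs $O(L^{-1/2}d)$, by Lemma \ref{L2}, \eqref{s2} and
\eqref{lor}. Using \eqref{s3}, we find
\[
|I_1(\tilde z_{c,\xi})|\aleq\big(L^{-1/5}+s^{1/2}|c-\xi|\big)d .
\]
If $\theta(c)\ne1$, then $|c-\xi|\ge s$ and $I_1(Z)=\theta(c)I_1(\tilde z_{c,\xi})+O(s^2d)$.
Hence $I_1(Z)$ satisfies the same bound in all cases. Next, by \eqref{lor} and
\eqref{Z},
\[
|I_2|\aleq s^2d^2+\big(L^{1/2}\theta(c)+s^2\big)|b-c|\,d .
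\]
If $\theta(c)\ne0$, then $c$ is an interior point of $K$, and so $p=c$. Moreover,
$\xi\in K$ implies $|c-\xi|\le|p-\xi|\le|p-b|+Cd$. Consequently,
\[
|I|\aleq s^{1/2}d^2+\big(L^{-1/5}+L^{1/2}|b-p|\big)d,
\]
which gives \eqref{fine} for small $s$. If $|c|=4s$, then $Z=Y_\xi$ and
$|I|\aleq s^2(d+d^2)$, which gives \eqref{rough}.
\end{proof}

From now on $s$ is fixed, and $\lambda_0=s^2/2$.

\subsection{Steering the wake}

In view of \eqref{fine}, the parameter $c$ should follow the actual relative
velocity $b$. This velocity may be large, and we shall control only its total
variation, up to a small error. We need $c'\in L^2$, however.

\begin{Lemma}\label{L3}
Let $\beta\in W^{1,1}(0,T_*;\R^3)$ and $\tau>0$. There is $c\in H^1(0,T_*;K)$ such that
\[
c=\Pi(\beta-\tau c')\ \mbox{ a.e.},\qquad
\tau\int_0^{T_*}|c'|^2\aleq\mathcal V[\beta]:=1+|\beta(0)|+\int_0^{T_*}|\beta'| .
\]
\end{Lemma}

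\begin{proof}
Let $\mathcal N_K(c)$ be the normal cone of $K$ at $c$. The gradient flow
\[
\tau c'+c+\mathcal N_K(c)\ni\beta,\qquad c(0)=0,
\]
has a solution in $H^1$, and $c'$ is orthogonal to $\mathcal N_K(c)$ a.e., see
\cite[Theorem 3.6, Lemma 3.3]{Bre}. The inclusion is equivalent to
$c=\Pi(\beta-\tau c')$, and it implies $\tau|c'|^2=(\beta-c)\cdot c'$. Integrate by
parts and use $|c|\le1$.
\end{proof}

\section{Relative energy}\label{r}

\subsection{Restriction operator}

Let $B_j^*=B(h_j,2\ep)$. We use the restriction operator $\mathbf R_\ep(h_j)$ of
\cite[Section 4]{FRZ} and set $J_j\varphi=\mathbf R_\ep(h_j)[\varphi]-\varphi$. For
solenoidal $\varphi$, the field $J_j\varphi$ is solenoidal, vanishes outside $B_j^*$,
and equals $\fint_{B_j}\varphi-\varphi$ on $B_j$. It depends linearly on
$\varphi|_{B_j^*}$, vanishes if $\varphi$ is constant, and satisfies
\[
\|J_j\varphi\|_{L^p}\aleq\|\varphi\|_{L^p(B_j^*)},\qquad
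\|\nabla J_j\varphi\|_{L^p}\aleq\|\nabla\varphi\|_{L^p(B_j^*)},\qquad1<p<\infty .
\]
Being defined by translation, $J_j$ commutes with $\partial_t+V_j\cdot\nabla$.

\subsection{The comparison field}

Let $U$ be a solenoidal field and let $W_j(t)\in\R^3$ be reference velocities, all
uniformly bounded in $W^{1,\infty}$. We consider an interval $[0,T_*]\subset[0,T]$ on
which
\begin{itemize}
\item the balls $D_j=B(h_j,R)$ are disjoint, where $L\ep\le R\le\frac14$;
\item the vectors $\xi_j=\fint_{B_j}U-W_j$ satisfy $|\xi_j|\le s^2$.
\end{itemize}
We also assume $\mu\gtrsim\ep^2$ and $\ep L^4\aleq1$. Given $c_j\in H^1(0,T_*;K)$, set
\[
\bar u=U+\sum_j(Z_j+J_jU),\qquad Z_j=Z(c_j,\xi_j)\Big(\frac{x-h_j}\ep\Big).
\]
Then $\bar u=W_j$ on $B_j$, $\bar u$ is admissible in \eqref{mom}, and
\begin{equation}\label{ub}
\|\bar u-U\|^2\aleq N\ep^3L,\qquad\|\nabla(Z_j+J_jU)\|^2\aleq\ep .
\end{equation}
We introduce
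\[
w=u-\bar u,\qquad\E=\frac12\int\rho|w|^2,\qquad w_j=V_j-W_j,\qquad
\bar w_j=\fint_{D_j}w ,
\]
so that $\|w\|^2+\mu\sum_j|w_j|^2\le2\E$. A compactly supported solenoidal field has
zero mean. Therefore the relative velocity
\begin{equation}\label{bj}
b_j:=\xi_j+\bar w_j-w_j=\fint_{D_j}(u-U)+\fint_{B_j}U-V_j
\end{equation}
depends neither on $c_j$ nor on $L$. Finally, let
\begin{align*}
\M={}&\int(f-\partial_tU-U\cdot\nabla U)\cdot w-\ep\nabla U:\nabla w\
-\ \ep^2\sum_j\F(\xi_j)\cdot\bar w_j\\
&+\sum_j\big(\mu(g-W_j')+\ep^2\F(\xi_j)\big)\cdot w_j .
\end{align*}

\begin{Proposition}\label{P2}
For small $\ep$ and a.a. $t\in(0,T_*)$,
\begin{equation}\label{REI}
\E(t)+\frac\ep2\int_0^t\|\nabla w\|^2\le\E(0)+\int_0^t(\M+C\E)+C\ep^2\sum_j\eta_j
\end{equation}
in each of the following two cases.
\begin{itemize}
\item {\bf Rough corrector.} $L=s^{-2}$, the $c_j\in\partial K$ are constant, and
$\eta_j=1$.
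\item {\bf Adapted corrector.} The $c_j$ are given by Lemma \ref{L3} with
$\tau=\ep L^2$ and arbitrary $\beta_j\in W^{1,1}$, and
\[
\eta_j=L^{-2/5}+L\int_0^{T_*}|\beta_j-b_j|^2+\ep L^3\,\mathcal V[\beta_j].
\]
\end{itemize}
\end{Proposition}

\begin{proof}
Combine \eqref{en}, \eqref{mom} with $\varphi=\bar u$, and the continuity equation
tested with $\frac12|\bar u|^2$. This gives
\[
\E(t)+\ep\int_0^t\|\nabla w\|^2\le\E(0)+\int_0^t\!\!\int
\big(f+(\rho-1)g-\rho(\partial_t+u\cdot\nabla)\bar u\big)\cdot w-\ep\nabla\bar u:\nabla w .
\]
Write $\rho=1+(\rho-1)$. The terms containing $\rho-1$ add up to
$\sum_j\mu(g-W_j')\cdot w_j$. We treat the other terms separately for each part of
$\bar u$. Put $d_j=\ep^{-1/2}\|\nabla w\|_{L^2(D_j)}$, and note that
$\ep^2\sum_jd_j^2\le\ep\|\nabla w\|^2$.

\medskip\noindent\underline{\bf The field $U$.}
Together with $f$, it yields the integral in $\M$ and the term
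\[
-\int\big((w+\bar u-U)\cdot\nabla U\big)\cdot w\aleq\E+N\ep^3L .
\]

\noindent\underline{\bf The fields $J_jU$.}
We have $|J_jU|\aleq\ep$ and $\|\nabla J_jU\|\aleq\ep^{3/2}$. The field
$(\partial_t+V_j\cdot\nabla)J_jU$ has zero mean and $L^2$ norm $O(\ep^{3/2}(1+|w_j|))$.
Also, $\|u-V_j\|_{L^2(B_j^*)}\aleq\ep^{3/2}(1+d_j)$. We use Poincar\'e's inequality on
$B_j^*$ and integrate by parts in the term with $(u-V_j)\cdot\nabla J_jU$. The total
contribution is $O\big(\ep^3(1+|w_j|+d_j)d_j\big)$.

\medskip\noindent\underline{\bf The fields $Z_j$.}
On $D_j$,
\begin{align*}
(\partial_t+u\cdot\nabla)Z_j={}&(\xi_j+Z_j+w-w_j)\cdot\nabla Z_j\\
&+\Big(U-\fint_{B_j}U+J_jU\Big)\cdot\nabla Z_j+(c_j',\xi_j')\cdot\partial_{(c,\xi)}Z .
\end{align*}
After rescaling, the first term and the viscous term contribute
$-\ep^2\F(\xi_j)\cdot(\bar w_j-w_j)-\ep^2I_j$. Here $I_j$ is the quantity of
Proposition \ref{P1} with $L'=R/\ep$, $d=d_j$ and $b=b_j$. Integration by parts and
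\eqref{Z} show that the second term contributes $O(\ep^3L^{3/2}d_j)$. The third term
has zero mean, and $|\xi_j'|\aleq1+|w_j|$. By \eqref{Z} and Poincar\'e's inequality on
$B(h_j,L\ep)$, it contributes $O\big(\ep^3L^{5/2}(1+|w_j|+|c_j'|)d_j\big)$.

\medskip
We now apply Young's inequality and use $\ep^4L^5\aleq\mu$. Apart from $\M+C\E$ and
$\frac\ep2\|\nabla w\|^2$, what remains on the right--hand side is at most
\[
C\ep^2\sum_j\int_0^t\Big[\big(|I_j|-\tfrac14d_j^2\big)_++\ep L+\ep^2L^5(1+|c_j'|^2)\Big].
\]
For the rough corrector, we conclude by \eqref{rough}. For the adapted one, we use
\eqref{fine} with $p=\beta_j-\tau c_j'$. By Lemma \ref{L3}, the terms containing $c_j'$
are bounded by $C(L\tau+\ep^2L^5/\tau)\mathcal V[\beta_j]=2C\ep L^3\mathcal V[\beta_j]$.
\end{proof}

\subsection{Local test functions}

The functions $\beta_j$ will be obtained from \eqref{mom}. We record the estimate
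needed near the bodies. Suppose $|V_i|\aleq1$ and $\ep|f|\aleq1$, and put
\[
\gamma_i^2=1+\ep^{-1}\|\nabla u\|_{L^2(B_i^*)}^2,\qquad\mbox{so that}\quad
\|u\|_{L^6(B_i^*)}\aleq\ep^{1/2}\gamma_i .
\]
Let $\zeta$ vanish outside $B_i^*$ and satisfy
$\|\nabla\zeta\|_{L^3}+\|(\partial_t+V_i\cdot\nabla)\zeta\|_{L^3}\le a$. H\"older's
inequality gives
\begin{equation}\label{loc}
\Big|\int u\cdot\zeta\Big|\aleq a\,\ep^3\gamma_i,\qquad
\Big|\int u\cdot(\partial_t\zeta+u\cdot\nabla\zeta)-\ep\nabla u:\nabla\zeta+f\cdot\zeta\Big|
\aleq a\,\ep^2\gamma_i^2 .
\end{equation}

\section{Convergence: Proof of Theorems \ref{T1} and \ref{T2}}\label{p}

In both proofs, Proposition \ref{P2} is used twice. The rough corrector provides
uniform bounds. These bounds allow us to construct $\beta_j$, and the adapted
corrector then gives convergence.

\subsection{Proof of Theorem \ref{T1}}

Let $X_j=X(t,x_j)$ and $W_j=X_j'$, so that $W_j'=g$. The points $X_j$ and the sets
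$Q_j(t)=X(t,Q_j)$ satisfy \eqref{H1}, with $n$ in place of $n_0$ and another
constant. Fix $c_0>0$ such that $|X_i-X_j|\ge4c_0\delta$ for $i\neq j$, and take
$R=c_0\delta$. Let $[0,T_*]$ be the maximal interval on which
$|h_j-X_j|\le c_0\delta$ for all $j$. We use only $L=s^{-2}$ and $L=\vt^{-1/4}$.

Hypothesis \eqref{H2} implies
\begin{equation}\label{sc}
\vt\to0,\qquad\delta\aleq\vt^2,\qquad\kappa/\mu=o(\delta^2).
\end{equation}
Hence the assumptions of Section \ref{r} hold for small $\ep$. In both cases of the
theorem, $|f|\aleq\kappa$ and
\[
f-\partial_tU-U\cdot\nabla U=\kappa\,n\,\F(U-v)+\mbox{gradient}+r_0,
\]
where $|r_0|\aleq|\kappa-\kappa_0|$ in case (i), and $|r_0|\aleq1$ in case (ii).

\subsubsection{The friction term}

The balls $D_j'=B(h_j,C\delta)\supset Q_j(t)\cup D_j$ have bounded overlap. By the
Sobolev--Poincar\'e inequality,
\[
\|w-\bar w_j\|_{L^2(D_j')}\aleq\delta\|\nabla w\|_{L^2(D_j')},\qquad
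|\bar w_j-w_j|\aleq\ep^{-1/2}\|\nabla w\|_{L^2(D_j)} .
\]
Summation over $j$ gives
\begin{equation}\label{poin}
\kappa\|w\|^2\aleq\ep\|\nabla w\|^2+\ep^2\sum_j|w_j|^2\aleq\ep\|\nabla w\|^2+\E .
\end{equation}
We have $\kappa\int_{Q_j(t)}n=\ep^2$, and $|\F(U-v)-\F(\xi_j)|\aleq\delta$ on $Q_j(t)$.
Thus
\[
\Big|\kappa\int n\,\F(U-v)\cdot w-\ep^2\sum_j\F(\xi_j)\cdot\bar w_j\Big|
\aleq\kappa\delta\,(\|w\|+\|\nabla w\|).
\]
The last sum in $\M$ is $O(\E+\kappa\ep^2/\mu)$. Since $\kappa\delta^2/\ep=\vt$, it
follows from \eqref{sc}, \eqref{poin} and Young's inequality that
\[
\M\le\frac\ep4\|\nabla w\|^2+C\big(\E+\kappa\vt+\kappa^{-1}\|r_0\|^2\big).
\]
Initially $w$ vanishes on the balls, so $\E(0)\aleq\|u_0-U(0)\|^2+\vt^3L$. By
\eqref{REI}, \eqref{poin} and Gronwall's lemma,
\begin{equation}\label{master}
\operatorname*{ess\,sup}_{(0,T_*)}\E+\int_0^{T_*}\big(\ep\|\nabla w\|^2+\kappa\|w\|^2\big)
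\aleq\|u_0-U(0)\|^2+\frac{\|r_0\|_{L^\infty}^2}{\kappa}
+\kappa\Big(\vt+\frac1N\sum_j\eta_j\Big).
\end{equation}

\subsubsection{Uniform bounds}

For the rough corrector, the right--hand side of \eqref{master} is $O(\kappa)$. Hence
\begin{equation}\label{vel}
|V_j-W_j|\aleq(\kappa/\mu)^{1/2}=o(\delta).
\end{equation}
This shows that $T_*=T$ and proves the assertion about the trajectories. Using
\eqref{ub}, we also obtain
\begin{equation}\label{apr}
\int_0^T\Big(\|u\|^2+\frac\ep\kappa\|\nabla u\|^2+\frac1N\sum_i\gamma_i^2\Big)\aleq1 .
\end{equation}

\subsubsection{Time regularity of the relative velocity}

Let $\phi_R$ be a standard mollifier supported in $B(0,R)$, and let $e$ be a
coordinate vector. Let $\psi_j$ be the Leray projection of $\phi_R(\cdot-h_j)e$ on
$\TT$, the mean being retained. Then
\[
\int u\cdot\psi_j=e\cdot\int\phi_R(x-h_j)\,u,\qquad
|\nabla^m\psi_j|\aleq(\delta+|x-h_j|)^{-3-m},\quad m=0,1.
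\]
Put $a_{ij}=(\delta+|h_i-h_j|)^{-3}$. The separation of the centres implies
\begin{equation}\label{sums}
\frac1N\sum_j|\nabla\psi_j|\aleq\frac1\delta,\qquad
\frac1N\sum_j\big(|\psi_j|+a_{ij}\big)\aleq\log N .
\end{equation}
We modify $\psi_j$ so that it vanishes on all the balls:
\[
\varphi_j=\psi_j+\sum_i\zeta_{ij},\qquad
\zeta_{ij}=J_i\psi_j+Y_{\fint_{B_i}\psi_j}\Big(\frac{x-h_i}\ep\Big).
\]
Estimate \eqref{loc} applies to $\zeta_{ij}$ with $a=Ca_{ij}$. We define $\beta_j$ by
\[
\beta_j\cdot e=\int u\cdot\varphi_j-W_j\cdot e .
\]
By \eqref{mom}, $\beta_j$ has an absolutely continuous representative, whose initial
value is computed from $u_0$. From \eqref{sums} and $\|u_0\|\aleq1$ we get
$\frac1N\sum_j|\beta_j(0)|\aleq\log N$. From \eqref{mom}, \eqref{loc}, \eqref{sums} and
$\partial_t\psi_j=-V_j\cdot\nabla\psi_j$ we get
\[
\frac1N\sum_j|\beta_j'|\aleq\frac1\delta\big(1+\|u\|^2+\ep\|\nabla u\|\big)
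+\Big(\kappa+\ep^2\sum_i\gamma_i^2\Big)\log N .
\]
Now $\ep\kappa=\vt^3$ and $\kappa\log N=\delta^{-1}\vt^2\log N\aleq\delta^{-1}$. Thus
\eqref{apr} yields
\begin{equation}\label{TV}
\frac1N\sum_j\mathcal V[\beta_j]\aleq\frac1\delta .
\end{equation}
Next, by \eqref{bj}, \eqref{vel}, \eqref{loc} and Poincar\'e's inequality on $D_j$,
\[
|\beta_j-b_j|\aleq\delta+\delta^{-1/2}\|\nabla u\|_{L^2(D_j)}+\sum_i\ep^3a_{ij}\gamma_i .
\]
The symmetric matrix $(\ep^3a_{ij})$ has row sums $O(\vt^3\log N)=O(\vt)$. Schur's
test and \eqref{apr} give
\begin{equation}\label{close}
\frac1N\sum_j\int_0^T|\beta_j-b_j|^2\aleq\delta^2+\frac{\kappa\delta^2}\ep+\vt^2\aleq\vt .
\end{equation}

\subsubsection{Conclusion}

Take the adapted corrector with these $\beta_j$ and $L=\vt^{-1/4}$. By \eqref{TV} and
\eqref{close},
\[
\frac1N\sum_j\eta_j\aleq L^{-2/5}+L\vt+L^3\vt\aleq\vt^{1/10}.
\]
We insert this in \eqref{master} and recall that $\|u-U\|^2\aleq\|w\|^2+\vt^3L$. The
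bound on $\E$ gives assertion (i). The bound on $\kappa\int_0^T\|w\|^2$, divided by
$\kappa$, gives assertion (ii). \qed

\subsection{Proof of Theorem \ref{T2}}

Let $U^\ep$ solve the Navier--Stokes system without bodies, with viscosity $\ep$,
force $f$ and initial value $U(0)$. By the classical inviscid limit theory
\cite{Kato,Con}, for small $\ep$ this solution exists on $[0,T]$, is bounded in
$C^1([0,T]\times\TT)$, and satisfies $|U^\ep-U|\aleq\ep$.

We apply Section \ref{r} with $U^\ep$ in place of $U$, with $W_j=X_j'$, and with a
small fixed $R$. Let $[0,T_*]$ be the maximal interval on which $|h_j-X_j|\le R$ for
all $j$. If $R$ and $\ep$ are small, the assumptions of Section \ref{r} hold there for
$L\le\ep^{-1/4}$.

The integral in $\M$ vanishes, and $|\bar w_j|\aleq\|w\|$. By \eqref{Newton} and the
Lipschitz continuity of $\F$,
\[
\M\aleq\ep^2\|w\|+\ep^2\sum_j\big(\ep+|h_j-X_j|\big)|w_j|\aleq\ep^4+\E+\int_0^t\E ,
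\]
where we used $(h_j-X_j)'=w_j$. Moreover, $\E(0)\aleq\ep^3L$. Proposition \ref{P2} and
Gronwall's lemma give
\begin{equation}\label{master2}
\operatorname*{ess\,sup}_{(0,T_*)}\E+\ep\int_0^{T_*}\|\nabla w\|^2\aleq\ep^2\sum_j\eta_j .
\end{equation}
With the rough corrector we obtain, on $(0,T_*)$,
\begin{equation}\label{apr2}
|V_j|\aleq1,\qquad\|u-U^\ep\|\aleq\ep,\qquad\int_0^{T_*}\gamma_j^2\aleq1 .
\end{equation}

For a coordinate vector $e$, the field $\zeta_j=-Y_e((x-h_j)/\ep)$ equals $e$ on $B_j$.
We set
\[
\beta_j\cdot e=e\cdot\fint_{B_j}U^\ep-\frac1\mu\int\rho u\cdot\zeta_j
=e\cdot\Big(\fint_{B_j}U^\ep-V_j\Big)-\frac1\mu\int u\cdot\zeta_j .
\]
By \eqref{mom}, \eqref{bj}, \eqref{loc} and \eqref{apr2}, we have
$|\beta_j'|\aleq\gamma_j^2$ and $|\beta_j-b_j|\aleq\ep\gamma_j$. The assumptions on $u_0$
give $|\beta_j(0)|\aleq1$. For the adapted corrector with $L=\ep^{-1/4}$, it follows that
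\[
\eta_j\aleq L^{-2/5}+L\ep^2+\ep L^3\aleq\ep^{1/10}.
\]
Since $\mu_0\ep^2|w_j|^2\le2\E$, inequality \eqref{master2} yields
$|V_j-X_j'|\aleq\ep^{1/20}$ a.e.\ on $(0,T_*)$. Hence $T_*=T$ for small $\ep$. The
estimate of $u-U$ follows from \eqref{apr2}. \qed

\end{document}
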